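# Eliminating set quantifiers over WKL₀: a finitistic reduction of Lévy–Montague reflection, and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pakhomov proved that Lévy–Montague reflection is $\Pi^1_1$-conservative over $\mathsf{WKL}_0$. His proof uses the 1-consistency of second-order arithmetic, and he asked whether there is a finitistic one. We give a polynomial-time proof translation, verifiable in $\mathsf{PRA}$. It applies to a stronger theory, in which every formula is equivalent to an arithmetical one and every coded $\omega$-model of $\mathsf{WKL}_0$ containing a fixed parameter is an elementary submodel of the universe. We also find two limits of this reduction. If weak König's lemma is replaced by its negation, conservativity remains true but has exactly the strength of $1\text{-Con}(\mathsf Z_2)$. If Ramsey's theorem for pairs is added, the first-order part becomes exactly $\mathrm I\Sigma_2$.

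## 1. Introduction

Write $(K)_i=\{y:\langle i,y\rangle\in K\}$ for the $i$-th column of $K$, and $X\dot\in K$ if $X$ is a column of $K$. Let $\varphi^K$ be $\varphi$ with its set quantifiers restricted to the columns of $K$. The Lévy–Montague reflection scheme $\mathsf{Rfn}$ consists of the sentences
$$\forall\bar P\,\exists K\,\bigl(\bar P\dot\in K\wedge\forall\bar x\,\forall\bar X\dot\in K\,(\varphi(\bar P,\bar x,\bar X)\leftrightarrow\varphi^K(\bar P,\bar x,\bar X))\bigr),$$
for all formulas $\varphi$ of the language $L_2$ of second-order arithmetic.

### What was known

Harrington proved that $\mathsf{WKL}_0$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0$. Hájek [Ha] and Avigad [Av] obtained polynomial-time proof translations. Simpson, Tanaka and Yamazaki [STY] extended conservativity, by a model-theoretic argument, to sentences $\forall X\exists!Y\,\theta$ with $\theta$ arithmetical.

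Fiori-Carones, Kołodziejczyk, Wong and Yokoyama [FKWY] showed that the analytic hierarchy collapses in $\mathsf{WKL}_0^*+\neg\mathrm I\Sigma^0_1$. Their argument depends on the failure of induction.

Pakhomov [P] proved that $\mathsf{WKL}_0+\mathsf{Rfn}$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0$. His proof builds an $\omega_1$-tower of forcing extensions and formalizes in $\mathsf{PRA}+1\text{-Con}(\mathsf Z_2)$. The intended application to Hilbert's program needs a finitistic proof. He asked whether one exists, and whether the speed-up is even primitive recursively bounded [P, Problems 7.2 and 7.3].

### Results

Let $L_A$ be $L_2$ with a new unary predicate $A$, which is allowed in all axiom schemes. Let $P_e$ be the $e$-th $\Pi^0_1(A)$ class of sets. We introduce the scheme
$$\mathsf{Gen}:\qquad \forall\bar x\,\forall X\,\Bigl(\varphi(\bar x,X)\to\exists e\,\bigl(X\in P_e\wedge\forall Y\in P_e\ \varphi(\bar x,Y)\bigr)\Bigr),$$
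where $\varphi$ is any $L_A$-formula with only the displayed free variables. It says that every class definable from $A$ and numbers is a union of $\Pi^0_1(A)$ classes.

For $n\ge1$ put $T_n=\mathsf{WKL}_0+\mathrm I\Sigma^0_n$, so that $T_1=\mathsf{WKL}_0$. A sentence is *restricted $\Pi^1_2$* if it has the form $\forall X(\theta(X)\to\exists Y\psi(X,Y))$ with $\theta$ arithmetical and $\psi\in\Sigma^0_3$ (see [HSS]). Up to equivalence, this class contains all $\Pi^1_1$ sentences, and also principles such as Ramsey's theorem for pairs.

**Theorem A.** Fix $n\geq1$.

1. In $\mathsf{WKL}_0+\mathsf{Gen}$, every formula is equivalent to one without set quantifiers. For each $\varphi$, this theory proves that $\varphi$ is absolute for every coded $\omega$-model of $\mathsf{WKL}_0$ containing $A$. In particular, it proves $\mathsf{Rfn}$.
2. A polynomial-time algorithm converts each proof of a restricted $\Pi^1_2$ sentence in $T_n+\mathsf{Gen}$, or in $T_n+\mathsf{Rfn}$, into a proof in $T_n$. Conservativity fails if $\Sigma^0_3$ is replaced by $\Pi^0_3$.
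3. A polynomial-time algorithm converts each $(\mathsf{WKL}_0+\mathsf{Rfn})$-proof of a $\Pi^1_1$ sentence, or of a sentence $\forall X\exists!Y\,\theta$ with $\theta$ arithmetical, into an $\mathsf{RCA}_0$-proof.

$\mathsf{PRA}$ proves that these algorithms are correct.

This answers both of Pakhomov's questions. It also makes the reflecting universes a single definable class, which serves for all formulas at once.

Pakhomov raised the alternative possibility that $1\text{-Con}(\mathsf Z_2)$ is really needed. That is what happens when weak König's lemma fails. Let $\mathsf{HIGH}$ be the $\Pi^1_2$ sentence saying that the complement of every $\Sigma^0_2$-definable set is $\Sigma^0_2$-definable, with set parameters allowed in both definitions. It is a consequence of $\mathsf{ACA}_0$.

**Theorem B.** Let $T$ be $\mathsf{RCA}_0+\neg\mathsf{WKL}+\mathsf{Rfn}$ or $\mathsf{WKL}_0+\mathsf{HIGH}+\mathsf{Rfn}$.

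1. $T$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0$.
2. Over $\mathsf{PRA}+1\text{-Con}(\mathsf{RCA}_0)$, statement (1) is equivalent to $1\text{-Con}(\mathsf Z_2)$. In particular, $\mathsf Z_2$ does not prove it.
3. For each provably recursive function $f$ of $\mathsf Z_2$, there are $\Sigma_1$ sentences $\sigma_k$ with $T$-proofs of size polynomial in $k$ and no $\mathsf{RCA}_0$-proofs of size at most $f(k)$.
4. $T+\mathrm B\Sigma^0_2$ proves every $\Pi^1_1$ theorem of $\mathsf Z_2$.

Another major finitistically reducible theory is $\mathsf{WKL}_0+\mathsf{RT}^2_2$ [PY, KWY]. Hwang recently showed that $\mathsf{RT}^2_2$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathrm B\Sigma^0_2$ (as reported in [Pa]; we do not use this). We show that the two reductions cannot be combined. Let $\Sigma^1_1\text{-}\mathsf{Coll}$ be the scheme
$$\forall x\exists Y\varphi(x,Y)\to\exists K\forall x\exists j\,\varphi(x,(K)_j)\qquad(\varphi\in\Sigma^1_1).$$
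It follows from $\mathsf{Rfn}$ [P, Proposition 2.3].

**Theorem C.** $\mathsf{RCA}_0+\mathsf{RT}^2_2+\Sigma^1_1\text{-}\mathsf{Coll}$ proves $\mathrm I\Sigma^0_2$. Every theory between this one and $\mathsf{WKL}_0+\mathsf{RT}^2_2+\mathsf{Rfn}$ has exactly the same $\Pi^1_1$ theorems as $\mathsf{RCA}_0+\mathrm I\Sigma^0_2$.

Thus Ramsey's theorem for pairs and reflection are each finitistically reducible, but together they prove $\mathrm{Con}(\mathsf{PRA})$. Finally, Proposition 8.2 answers the remaining question of [P], Problem 5.16, in the negative.

### Sources of the methods

Forcing with $\Pi^0_1$ classes is due to Jockusch and Soare [JS]. Its homogeneity was used to control definability in models of $\mathsf{WKL}_0$ in [STY] and [S2], and our forcing is a finite-support variant of theirs. Obtaining proof translations by formalizing forcing is Avigad's method [Av]. The new step in Theorem A is to isolate $\mathsf{Gen}$ and derive reflection from it, so that no iteration is needed. Theorem B uses an argument of Jockusch [Jo]. The upper bounds in Theorems B and C use Pakhomov's towers.

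## 2. Conventions and standard facts

Proofs are sequences of formulas in a Hilbert calculus, and size is measured in bits. The primitive connectives are $\neg,\wedge,\forall$. Equality of sets is defined extensionally. We write $Z{\restriction}m=\{\langle i,y\rangle\in Z:i<m\}$.

A scheme is provable *uniformly* if proofs of its instances can be computed in polynomial time from the instances. Each induction on formulas for which we claim uniformity has the following form. The assertion for a subformula has polynomial length. It is derived from the assertions for its immediate subformulas by one of finitely many arguments, adjusted to the number of variables. Each assertion is derived once and then cited, so the whole proof is produced in polynomial time.

We use the following standard facts about $\mathsf{WKL}_0$, formulated in $L_A$.

**(F1) Universality.** There is a $\Pi^0_1$ formula "$Z\in P_e$", with free variables $e,Z$, such that $\forall\bar x\exists e\forall Z(Z\in P_e\leftrightarrow\psi(\bar x,Z))$ is provable for every $\Pi^0_1$ formula $\psi(\bar x,Z)$ with no other free variables.

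**(F2) Compactness.** If $\psi$ is $\Pi^0_1$, then $\exists Y\psi$ is provably equivalent to a $\Pi^0_1$ formula [S1, Lemma VIII.2.4]. Hence nonemptiness of a $\Pi^0_1$ class is a $\Pi^0_1$ statement, and inclusion between two such classes is a $\Pi^0_2$ statement.

**(F3) Coded models.** Every set is a column of a coded $\omega$-model of $\mathsf{WKL}_0$ [S1, Theorems VIII.2.2 and VIII.2.6; FKWY, Lemma 3.2]. Here "$K$ is a model of $\mathsf{WKL}_0$" means that a fixed finite axiomatization holds relativized to $K$.

Fact (F1) holds uniformly, by the usual short proofs of Tarski's conditions for partial truth definitions [Pu]. Consequently (F2) holds uniformly, since it reduces to a single instance. For the same reason, all axioms of $T_n$ follow uniformly from finitely many of them.

We also use that $\mathsf{WKL}_0$ is axiomatized by the basic arithmetic axioms, $\mathrm I\Sigma^0_1$, and $\Sigma^0_1$ separation. Indeed, separation implies $\Delta^0_1$ comprehension, and it is equivalent to $\mathsf{WKL}$ over $\mathsf{RCA}_0$ [S1, Lemma IV.4.4].

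## 3. Consequences of Gen

In this section we work in $\mathsf{WKL}_0+\mathsf{Gen}$ and prove Theorem A(1). List the set variables as $X_0,X_1,\dots$. Let $\varphi^\circ(\bar x,Z)$ result from $\varphi$ by substituting $(Z)_l$ for each free $X_l$, where $Z$ is a new variable. Then $\mathsf{Gen}$ applies to $\varphi^\circ$.

**Proposition 3.1.** Uniformly in $\varphi$, the following is provable: if $K$ is a coded $\omega$-model of $\mathsf{WKL}_0$ and $A\dot\in K$, then $\varphi\leftrightarrow\varphi^K$ for all parameters in $K$. Hence $\mathsf{Rfn}$ is uniformly provable.

*Proof.* We use induction on $\varphi$. The only nontrivial step is the Tarski–Vaught condition. Suppose that $X_0,\dots,X_{k-1}\dot\in K$ and that $\psi(\bar x,X_0,\dots,X_{k-1},X_k)$ holds for some $X_k$. We must find such an $X_k$ in $K$.

Let $Z$ have $X_0,\dots,X_k$ as its first columns. By $\mathsf{Gen}$, there is $e$ such that $Z\in P_e$ and every member of $P_e$ satisfies $\psi^\circ(\bar x,\cdot)$. The set $W=Z{\restriction}k$ belongs to $K$, and the statement
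$$\exists Z'\,(Z'\in P_e\wedge Z'{\restriction}k=W)$$
is true. By (F2), it is equivalent to the same $\Pi^0_1$ formula in the universe and in $K$. It therefore has a witness $Z'\dot\in K$. The column $(Z')_k$ belongs to $K$ and is the required set.

To obtain $\mathsf{Rfn}$, apply (F3) to the join of $A$ and the parameters $\bar P$. ∎

**Proposition 3.2.** Every $L_A$-formula is equivalent to one without set quantifiers.

*Proof.* We define a formula $\Box\varphi(e,\bar x)$ without set variables that is equivalent to $\forall Z\in P_e\,\varphi^\circ(\bar x,Z)$.

For atomic $\varphi$, use (F2). Let $\Box$ commute with $\wedge$ and with universal number quantifiers. For negation, put
$$\Box(\neg\varphi)(e,\bar x)\ :\equiv\ \forall d\,(\Box\varphi(d,\bar x)\to P_d\cap P_e=\emptyset).$$
This is correct by $\mathsf{Gen}$.

Let $P_e^l$ be the class of sets that agree with some member of $P_e$ outside column $l$. It is a $\Pi^0_1$ class by (F2). Put
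$$\Box(\forall X_l\,\varphi)(e,\bar x)\ :\equiv\ \exists d\,(P_e^l\subseteq P_d\wedge\Box\varphi(d,\bar x)).$$
This is correct by (F1). In both displays, (F2) removes the implicit set quantifiers.

Finally, by $\mathsf{Gen}$, the formula $\varphi^\circ(\bar x,Z)$ is equivalent to $\exists e\,(Z\in P_e\wedge\Box\varphi(e,\bar x))$. Substitute for $Z$ the $\Delta^0_0$ definition of the set whose columns are the free set variables of $\varphi$. ∎

## 4. Forcing Gen inside WKL₀

We now work in $\mathsf{WKL}_0$, in the language $L_A$, without assuming $\mathsf{Gen}$.

A *condition* is a number $p=\langle m,e\rangle$ such that
$$[p]=\{Z:Z{\restriction}m\in P_e\}$$
is nonempty. The letters $p,q$ range over conditions, and $q\le p$ means $[q]\subseteq[p]$. By (F2), being a condition is $\Pi^0_1$ and the ordering is $\Pi^0_2$. By (F1), every nonempty $\Pi^0_1(A)$ class that depends on boundedly many columns equals $[p]$ for some $p$.

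The generic model has the same numbers and the same predicate $A$ as the ground model. Its sets are named $G_i$, one for each number $i$. Define:

- $p\Vdash\alpha$ iff $\alpha$, for atomic $\alpha$ without set variables;
- $p\Vdash t\in G_i$ iff $t\in(Z)_i$ for all $Z\in[p]$;
- $p\Vdash\varphi\wedge\psi$ iff $p\Vdash\varphi$ and $p\Vdash\psi$;
- $p\Vdash\neg\varphi$ iff no $q\le p$ forces $\varphi$;
- $p\Vdash\forall x\,\varphi(x)$ iff $p\Vdash\varphi(x)$ for all $x$;
- $p\Vdash\forall X\,\varphi(X)$ iff $p\Vdash\varphi(G_i)$ for all $i$.

Each clause mentions each immediate subformula once. So the formula $p\Vdash\varphi$ is computable from $\varphi$ in polynomial time. A sentence is *forced* if every condition forces it.

Forcing of atomic formulas persists under extension. It is also stable: if $p$ does not force $t\in G_i$, then $\{Z\in[p]:t\notin(Z)_i\}$ gives an extension forcing its negation. The usual inductions therefore give the following facts uniformly ([Av, §4], [KWY, §1]).

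- Forcing persists under extension, and $p\Vdash\varphi$ iff the conditions forcing $\varphi$ are dense below $p$.
- $p\Vdash\varphi\to\psi$ iff every $q\le p$ that forces $\varphi$ forces $\psi$.
- A formula without set variables is forced by $p$ iff it is true.
- Logical axioms are forced, and the inference rules preserve being forced.

Thus a derivation of $\sigma$ can be translated in polynomial time into a proof that $\sigma$ is forced, provided its nonlogical axioms are uniformly provably forced.

**Lemma 4.1.** Uniformly for $\psi\in\Pi^0_2$,
$$p\Vdash\psi(\bar x,G_{i_1},\dots,G_{i_k})\iff\forall Z\in[p]\ \psi(\bar x,(Z)_{i_1},\dots,(Z)_{i_k}).$$

*Proof.* Call a formula *exact* if this equivalence holds for it. Atomic formulas are exact. Exactness is preserved by conjunction, universal number quantification, and logical equivalence.

Suppose that $\psi$ is exact and is $\Delta^0_0$ or $\Pi^0_1$. If some member of $[p]$ satisfies $\psi$, then the class of all such members gives an extension of $p$ forcing $\psi$. If no member does, then no extension forces $\psi$, because conditions are nonempty. So $\neg\psi$ is exact.

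It follows in turn that all $\Delta^0_0$, $\Pi^0_1$, $\Sigma^0_1$ and $\Pi^0_2$ formulas are exact. ∎

**Lemma 4.2.** $T_n$ proves uniformly that the axioms of $T_n$ are forced.

*Proof.* Uniformity is automatic, since the axioms follow uniformly from finitely many of them.

We first show that every true sentence of the form
$$\forall\bar x\,\forall\bar X\,\exists\bar y\,\exists\bar Y\ \psi,\qquad\psi\in\Pi^0_1,\tag{1}$$
is forced. Fix a condition $p=\langle m,e\rangle$, numbers $\bar x$, and names $G_{\bar\imath}$. Pick $Z\in[p]$, and take witnesses $\bar y,\bar Y$ for $\bar x$ and the columns $(Z)_{\bar\imath}$. Choose distinct indices $\bar\jmath$ larger than $m$ and all of $\bar\imath$. Overwriting those columns of $Z$ with $\bar Y$ shows that
$$\{Z'\in[p]:\psi(\bar x,(Z')_{\bar\imath},\bar y,(Z')_{\bar\jmath})\}$$
is nonempty. By Lemma 4.1, it gives an extension of $p$ forcing $\psi(\bar x,G_{\bar\imath},\bar y,G_{\bar\jmath})$. So (1) is forced, by density.

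The basic axioms have the form (1). For $\varphi,\varphi_0,\varphi_1\in\Sigma^0_1$, induction and separation are the universal closures of
$$\neg\varphi(0)\vee\exists x(\varphi(x)\wedge\neg\varphi(x+1))\vee\varphi(z)$$
and
$$\exists x(\varphi_0(x)\wedge\varphi_1(x))\vee\exists Y\forall x\bigl((\varphi_1(x)\to x\in Y)\wedge(\varphi_0(x)\to x\notin Y)\bigr).$$
Both are logically equivalent to sentences of the form (1). Hence $\mathsf{WKL}_0$ is forced.

Now let $n\ge2$. We claim that $p\Vdash\psi$ is a $\Pi^0_n$ relation when $\psi\in\Pi^0_n$. Write $\psi$ as $\forall x\neg\chi$ with $\chi\in\Pi^0_{n-1}$. For $n=2$, Lemma 4.1 expresses the relation as $\forall x\,\neg\exists Z\,(Z\in[p]\wedge\chi)$, which is $\Pi^0_2$ by (F2). For $n>2$, the relation is
$$\forall x\,\forall q\,\neg(q\le p\wedge q\Vdash\chi),$$
which is $\Pi^0_n$ by induction on $n$.

If $p$ forces $\psi(0)$ and $\forall x(\psi(x)\to\psi(x+1))$, then $\Pi^0_n$ induction on the formula $p\Vdash\psi(x)$ gives $p\Vdash\forall x\,\psi(x)$. So $\mathrm I\Pi^0_n$ is forced, and hence so is $\mathrm I\Sigma^0_n$. ∎

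For tuples of the same length $k$, write $(q,\bar\jmath)\preceq(p,\bar\imath)$ if
$$\forall Z\in[q]\ \exists Z'\in[p]\ \bigwedge_{l=1}^k (Z')_{i_l}=(Z)_{j_l}.$$
This says that the projection of $[q]$ to the columns $\bar\jmath$ is contained in the projection of $[p]$ to the columns $\bar\imath$. The next lemma shows that forcing depends only on these projections, even for formulas with set quantifiers.

**Lemma 4.3.** Uniformly in $\varphi(\bar x,\bar X)$, with all free variables among those displayed: if $(q,\bar\jmath)\preceq(p,\bar\imath)$ and $p\Vdash\varphi(\bar x,G_{\bar\imath})$, then $q\Vdash\varphi(\bar x,G_{\bar\jmath})$.

*Proof.* We use induction on $\varphi$, for all conditions and indices simultaneously. The atomic cases, conjunction, and number quantification are immediate. We suppress $\bar x$.

*Negation.* Suppose that $p\Vdash\neg\psi(G_{\bar\imath})$, but some $q'\le q$ forces $\psi(G_{\bar\jmath})$. Consider
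$$\Bigl\{Z'\in[p]:\exists Z\in[q']\ \bigwedge_l(Z')_{i_l}=(Z)_{j_l}\Bigr\}.$$
This class is nonempty because $(q,\bar\jmath)\preceq(p,\bar\imath)$. It is $\Pi^0_1(A)$ by (F2), and it depends on boundedly many columns. So it equals $[p']$ for some $p'\le p$. By construction $(p',\bar\imath)\preceq(q',\bar\jmath)$. The induction hypothesis gives $p'\Vdash\psi(G_{\bar\imath})$, a contradiction.

*Set quantification.* Suppose that $p=\langle m,e\rangle$ forces $\forall Y\psi(G_{\bar\imath},Y)$, and let $j$ be arbitrary. Choose $i$ larger than $m$ and all of $\bar\imath$. Column $i$ is unconstrained in $[p]$, so $(q,\bar\jmath j)\preceq(p,\bar\imath i)$. Since $p\Vdash\psi(G_{\bar\imath},G_i)$, the induction hypothesis gives $q\Vdash\psi(G_{\bar\jmath},G_j)$. ∎

**Lemma 4.4.** $\mathsf{WKL}_0$ proves uniformly that each instance of $\mathsf{Gen}$ is forced.

*Proof.* Suppose that $p\Vdash\varphi(\bar x,G_i)$. By (F2) and (F1), choose $e$ with
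$$P_e=\{(Z)_i:Z\in[p]\}.$$
By Lemma 4.1, $p\Vdash G_i\in P_e$. If $q\Vdash G_j\in P_e$, the same lemma gives $(q,j)\preceq(p,i)$. Then $q\Vdash\varphi(\bar x,G_j)$ by Lemma 4.3. Hence $p$ forces $G_i\in P_e\wedge\forall Y\in P_e\,\varphi(\bar x,Y)$, as required. ∎

## 5. Completing the proof of Theorem A

**The translation in part (2).** By Proposition 3.1, it suffices to treat proofs in $T_n+\mathsf{Gen}$. Suppose we have such a proof of
$$\forall X\bigl(\theta(X)\to\exists Y\exists y\,\chi(y,X,Y)\bigr),\qquad\chi\in\Pi^0_2.$$
The predicate $A$ defines a set. So we obtain a proof of
$$\theta(A)\to\exists Y\exists y\,\chi(y,A,Y).\tag{2}$$
Lemmas 4.2 and 4.4 convert this, in polynomial time, into a $T_n$-proof that (2) is forced.

Continue that proof as follows. Assume $\theta(A)$. This formula has no set variables, so it is forced. Hence there are $q,j,y$ with $q\Vdash\chi(y,A,G_j)$. Take any $Z\in[q]$. By Lemma 4.1, $\chi(y,A,(Z)_j)$ holds. This proves (2) in $T_n$.

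Finally, replace $A$ throughout by a fresh set variable and generalize. The axioms mentioning $A$ become instances of the ordinary schemes with one more parameter.

**Part (3).** For $\Pi^1_1$ sentences, compose part (2) with the polynomial-time translation of $\mathsf{WKL}_0$ into $\mathsf{RCA}_0$ [Av, Ha].

Suppose next that we have a proof of $\forall X\exists!Y\,\theta(X,Y)$. Argue in $\mathsf{WKL}_0+\mathsf{Gen}$, and let $Y$ be the unique solution for $A$. By $\mathsf{Gen}$, $\{Y\}=P_e$ for some $e$. Therefore
$$y\in Y\leftrightarrow\neg\exists Z\in P_e\,(y\notin Z),\qquad y\notin Y\leftrightarrow\neg\exists Z\in P_e\,(y\in Z).$$
Both right-hand sides are $\Sigma^0_1(A)$ by (F2). We have thus proved the arithmetical sentence $\theta^*(A)$ saying that some $\Delta^0_1(A)$ index defines a solution for $A$.

The translation above gives a $\mathsf{WKL}_0$-proof, and then an $\mathsf{RCA}_0$-proof, of $\forall X\theta^*(X)$. Existence of solutions follows by $\Delta^0_1$ comprehension. Uniqueness is a $\Pi^1_1$ statement, so it is already covered.

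**Formalization.** All these algorithms are explicit recursions on formulas and proofs. That their outputs are proofs of the stated conclusions is checked by induction along the same recursions, with primitive recursive induction statements. So $\mathsf{PRA}$ verifies them.

**Sharpness in part (2).** Fix an infinite primitive recursive binary tree $R$ all of whose paths code $\omega$-models of $\mathsf{WKL}_0$ [FKWY, Lemma 3.2]. Let $\lambda(y,i)$ say that there is a string $\tau$ of length $y+1$ such that:

- $\tau(y)=i$;
- $\tau$ has arbitrarily long extensions in $R$;
- at some level above $y+1$, no node of $R$ branches off to the left of $\tau$.

This is a $\Sigma^0_2$ definition of the leftmost path. By the $\Pi^0_1$ least number principle and $\mathrm B\Sigma^0_1$, $\mathsf{RCA}_0$ proves that if $R$ is infinite, then for each $y$ exactly one $i<2$ satisfies $\lambda(y,i)$.

By [P, Theorem 6.1], $\mathsf{Rfn}$ refutes every sentence of the form $\forall X\exists e\forall y\,(y\in X\leftrightarrow\varphi(e,y))$. So $\mathsf{WKL}_0+\mathsf{Rfn}$ proves
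$$\exists X\,\bigl(R\text{ is finite}\ \vee\ \forall e\,\exists y\,\exists i<2\,(\lambda(\langle e,y\rangle,i)\wedge X(y)\ne i)\bigr).$$
The matrix is $\Pi^0_3$. The sentence fails in the $\omega$-model coded by the leftmost path of $R$, and that model satisfies every $T_n$. This completes the proof of Theorem A. ∎

**Corollary 5.1.**

1. $\mathsf{PRA}$ proves that $\mathsf{WKL}_0+\mathsf{Rfn}$ is $\Pi^0_2$-conservative over $\mathsf{PRA}$.
2. The first-order part of $T_n+\mathsf{Rfn}$ is $\mathrm I\Sigma_n$.
3. $\mathsf{WKL}_0+\mathsf{Rfn}$ with induction for all $L_2$-formulas is conservative over $\mathsf{PA}$.

*Proof.* For (1), compose Theorem A with the finitistic reduction of $\mathsf{WKL}_0$ to $\mathsf{PRA}$ [Sg]. For (2), use that $T_n$ is conservative over $\mathrm I\Sigma_n$ [Ha]. For (3), Proposition 3.2 shows that $\bigcup_nT_n+\mathsf{Gen}$ proves full induction, and any proof uses only finitely many of the $T_n$. ∎

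## 6. Listings and towers

We recall the tools from [P] needed for Theorems B and C. An *$\omega$-extension* of a model has the same first-order part and contains all its sets.

Let $(M,\mathcal S)\models\mathsf{RCA}_0^*$ be countable. A *listing condition* is a pair $(W,a)\in\mathcal S\times M$, read as the list $(W)_0,\dots,(W)_{a-1}$. Conditions are ordered by end-extension of lists. A generic filter determines a set $K\subseteq M$, called a *generic listing*. Let $\mathcal S[K]$ consist of the $\Delta_1(K)$-definable sets.

From now on $\Vdash$ denotes listing forcing, for first-order formulas in $K$. Its clauses for $\neg,\wedge,\forall$ are as in Section 4. The following facts are proved in [P, §5.2].

- **(L1)** The columns of $K$ are exactly the members of $\mathcal S$. A sentence holds in $(M,K)$ iff some condition in the filter forces it. A condition forces a sentence iff the sentence holds for all generic filters through that condition.
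- **(L2)** If $\psi$ is $\Pi_1(K)$, then $(W,a)\Vdash\psi(\bar x)$ is a $\Pi^0_1$ property of $W,a,\bar x$.
- **(L3)** $(M,K)$ satisfies $\mathrm I\Delta_0(K)+\exp$. If $(M,\mathcal S)$ satisfies induction for the formulas $p\Vdash\psi(x)$, then $(M,K)$ satisfies induction for $\psi$. If $(M,\mathcal S)\models\mathsf{RCA}_0$, then $(M,\mathcal S[K])\models\mathsf{RCA}_0$.

Let $U\supseteq\mathsf{RCA}_0$ be axiomatized by finitely many $\Pi^1_2$ sentences of $L_A$. Call $U$ *listable* if every countable model $(M,\mathcal S)$ of $U$ has a countable $\omega$-extension that satisfies $U$ and contains a set whose columns are exactly the members of $\mathcal S$.

Let $\mathsf H$ be $\mathsf{ZFC}^-+V{=}L+{}$"every set is countable". By the standard interpretation of $\mathsf H$ in $\mathsf Z_2$, $\mathsf{PRA}$ proves $1\text{-Con}(\mathsf Z_2)\to1\text{-Con}(\mathsf H)$; see [P, §7]. The next lemma is Pakhomov's argument, stated for a general $U$.

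**Lemma 6.1.** If $U$ is listable, every countable model of $U$ has an $\omega$-extension satisfying $U+\mathsf{Rfn}$. For each finite $F\subseteq\mathsf{Rfn}$, the same implication with $F$ in place of $\mathsf{Rfn}$ has an $\mathsf H$-proof, obtainable primitive recursively from $F$.

*Proof.* Build a continuous chain $(\mathcal S_\alpha)_{\alpha<\omega_1}$ of countable models of $U$, with $K_\alpha\in\mathcal S_{\alpha+1}$ listing $\mathcal S_\alpha$ exactly. Unions of chains preserve $\Pi^1_2$ sentences. By the Löwenheim–Skolem argument, unboundedly many levels are elementary in the union. The corresponding sets $K_\alpha$ witness $\mathsf{Rfn}$.

In $\mathsf H$, run the construction along all ordinals, always making the $<_L$-least choice. Let $\Phi$ be a fixed finite set of formulas closed under subformulas. Truth for $\Phi$ in the resulting class model is definable. By replacement, witnesses and counterexamples for $\Phi$ with parameters from one level can all be found in some later level. Iterating $\omega$ times gives arbitrarily high $\Phi$-elementary levels. Hence the class model satisfies $F$. Applying this once more, with $\Phi\supseteq F$, gives a level that is a set model of $U+F$. ∎

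## 7. Proof of Theorem B

### The lower bounds

The first lemma adapts the argument for Jockusch's theorem that a degree listing a family containing all computable sets is high or PA-complete [Jo].

**Lemma 7.1.** In $\mathsf{RCA}_0+\neg\mathsf{WKL}$, every $\Pi^0_2$ formula is equivalent to a formula $\exists Y\chi$ with $\chi\in\Pi^0_1$, using additional set parameters. Consequently, $\mathsf{RCA}_0+\neg\mathsf{WKL}+\mathsf{Rfn}$ proves $\mathsf{HIGH}$.

*Proof.* By [S1, Lemma IV.4.4], there are functions $f_0,f_1$ with disjoint ranges that no set separates. Given a formula $\forall u\exists v\,\delta(x,u,v)$ with $\delta$ bounded, define disjoint $\Sigma^0_1$ classes of numbers by
$$F^x_i=\{\langle u,m\rangle:\exists t\,(f_i(t)=m\wedge\forall v\le t\,\neg\delta(x,u,v))\}\qquad(i<2).$$
Let $\chi(x,Y)$ say that $F_1^x\subseteq Y$ and $F_0^x\cap Y=\emptyset$. This is a $\Pi^0_1$ formula.

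If $\forall u\exists v\,\delta$ holds, the search for $t$ is bounded by any $v$ with $\delta(x,u,v)$. Then $F_1^x$ is $\Delta^0_1$, so it is a set, and it satisfies $\chi$. If some $u$ has no witness $v$, then the $u$-th column of $F_i^x$ is the range of $f_i$. In that case no $Y$ satisfies $\chi$.

Finally, reflection gives a set $K$ such that, for all $x$, $\exists Y\chi(x,Y)$ is equivalent to the $\Sigma^0_2$ formula $\exists j\,\chi(x,(K)_j)$. ∎

**Lemma 7.2.** $\mathsf{RCA}_0+\mathsf{HIGH}+\mathsf{Rfn}$ interprets $\mathsf Z_2$ on a definable initial segment $N$, with the original arithmetic operations. If $\mathrm B\Sigma^0_2$ is added, then $N$ contains every number, and every set is a set of the interpretation.

*Proof.* In this proof, a *class* is a collection of numbers that is $\Sigma^0_2$-definable with parameters. We can quantify over classes by using a universal formula.

The $\Sigma^0_2$-definable relations are closed under conjunction and existential number quantification. By $\mathsf{HIGH}$, they are closed under negation. So every arithmetical formula defines a class. By $\mathsf{Rfn}$, every formula with fixed set parameters is equivalent to an arithmetical formula in some $K$. Hence every $L_2$-formula defines a class.

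Let $N$ be the intersection of all classes that contain $0$ and are closed under successor. For any formula $\varphi$, the collection $\{x\in N:\varphi(x)\}$ is a class. Therefore induction on $N$ holds for all formulas. It follows that $N$ is an initial segment closed under the arithmetic operations. Together with its subclasses, $N$ satisfies full comprehension and induction.

Both $N$ and its complement are classes, so $N$ is $\Delta^0_2$. Since $\mathrm B\Sigma^0_2$ implies $\Delta^0_2$ induction [HP], it implies that $N$ contains every number. ∎

The last step parallels the result of [HRSZ] that dominating functions and $\mathrm B\Sigma^0_2$ together give arithmetical induction.

Lemmas 7.1 and 7.2 prove Theorem B(4). They also show that every $\Sigma_1$ theorem of $\mathsf Z_2$ is a theorem of $T$, since $\Sigma_1$ sentences pass upward from $N$. This translation of proofs is primitive recursive and verifiable in $\mathsf{PRA}$.

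So if $T$ is conservative over $\mathsf{RCA}_0$, every $\Sigma_1$ theorem of $\mathsf Z_2$ is provable in $\mathsf{RCA}_0$. Given $1\text{-Con}(\mathsf{RCA}_0)$, it is then true. This is one direction of B(2). The unprovability assertion follows by Gödel's second theorem, because $\mathsf Z_2$ proves $1\text{-Con}(\mathsf{RCA}_0)$.

For B(3), let $w(m)$ be the maximum of the least witnesses of the $\Sigma_1$ sentences that have $\mathsf{RCA}_0$-proofs of size at most $m$. This function is provably recursive in $\mathsf Z_2$. Let $\sigma(k)$ say that some $y$ codes a halting computation of $w(f(k))$ and exceeds its output. Then $\mathsf Z_2\vdash\forall k\,\sigma(k)$, and so $T\vdash\forall k\in N\,\sigma(k)$. The instances $\sigma_k=\sigma(\underline k)$ therefore have $T$-proofs of size polynomial in $k$. Every witness of $\sigma_k$ exceeds $w(f(k))$, so $\sigma_k$ has no $\mathsf{RCA}_0$-proof of size at most $f(k)$.

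### The upper bounds

Let $E_i^A=\{e:\Phi_e^A(e)=i\}$, where $\Phi_e$ is the $e$-th Turing functional. Put
$$U_1=\mathsf{RCA}_0+\text{“no set separates }E_0^A\text{ from }E_1^A\text{”},\qquad U_2=\mathsf{WKL}_0+\mathsf{HIGH}.$$
The theory $U_1$ refutes $\mathsf{WKL}$. By the usual diagonal argument, it holds in every model of $\mathsf{RCA}_0$ whose sets are exactly the $\Delta_1(A)$ sets.

**Lemma 7.3.** $U_1$ is listable.

*Proof.* Let $(M,\mathcal S)\models U_1$ be countable, and let $K$ be a generic listing. Suppose that some $Y\in\mathcal S[K]$ contains $E_1^A$ and avoids $E_0^A$. Let $\eta_1,\eta_0$ be $\Sigma_1(K)$ definitions of $Y$ and its complement.

Choose a condition $p$ in the filter that lists $A$ in some column and, with $A$ read from that column, forces
$$\forall x\,(\eta_0(x)\vee\eta_1(x))\quad\text{and}\quad\forall x\,(x\in E_i^A\to\neg\eta_{1-i}(x))\quad(i<2).$$
Let $R_i(x)$ say that $p$ does not force $\neg\eta_i(x)$. By (L2), these relations are $\Sigma^0_1$ in $(M,\mathcal S)$. By (L1), every $x$ satisfies $R_0(x)$ or $R_1(x)$, and $x\in E_i^A$ implies $\neg R_{1-i}(x)$.

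Searching for a witness to $R_0(x)$ or $R_1(x)$ defines a function $g\in\mathcal S$ with $R_{g(x)}(x)$ for all $x$. This function takes the value $i$ on $E_i^A$, contradicting $U_1$. So $(M,\mathcal S[K])\models U_1$. ∎

**Lemma 7.4.** Every countable model of $\mathsf{RCA}_0$ has a countable $\omega$-extension that satisfies $U_2$ and contains an exact listing of the original sets. In particular, $U_2$ is listable.

*Proof.* Given $\mathcal S$, take a generic listing $K$ of $\mathcal S$ and then a generic listing $K'$ of $\mathcal S[K]$. The model $\mathcal S[K]$ consists of the $\Delta_1(K)$ sets, so it satisfies $\neg\mathsf{WKL}$. By Lemma 7.1, every $\Pi^0_2$ formula with parameters from $\mathcal S$ is equivalent to one of the form $\exists Y\in\mathcal S[K]\ \chi(x,Y)$. This is the $\Sigma^0_2$ condition $\exists j\,\chi(x,(K')_j)$.

Extend $\mathcal S[K][K']$ to a countable model of $\mathsf{WKL}_0$ by Harrington's theorem [S1, Theorem IX.2.1]. Repeat these three steps $\omega$ times and take the union. ∎

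Now suppose that $\mathsf{RCA}_0\nvdash\forall X\theta(X)$, with $\theta$ arithmetical. Take a countable model of $\mathsf{RCA}_0+\neg\theta(A)$ and keep only its $\Delta_1(A)$ sets. This model satisfies $U_1$ and has a countable $\omega$-extension satisfying $U_2$. By Lemma 6.1, it has $\omega$-extensions satisfying $U_1+\mathsf{Rfn}$ and $U_2+\mathsf{Rfn}$ respectively. In both, $\theta(A)$ remains false. This proves B(1).

Lemmas 7.3 and 7.4 concern countable structures only, and their proofs go through in $\mathsf H$. So for each finite $F\subseteq\mathsf{Rfn}$, we can primitive recursively produce an $\mathsf H$-proof that $U_i+F$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0$ for $L_2$-sentences. From a $T$-proof of a $\Pi^1_1$ sentence $\sigma$, we therefore obtain an $\mathsf H$-proof of the $\Sigma_1$ sentence "$\mathsf{RCA}_0\vdash\sigma$". By $1\text{-Con}(\mathsf Z_2)$, that sentence is true. This proves the other direction of B(2) and completes Theorem B. ∎

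## 8. Ramsey's theorem and collection

We use three standard facts, all recalled in [FKWY, §1].

- **(W1)** In a model of $\mathrm B\Sigma^0_n+\exp$, $n\geq1$, the $\Delta^0_n$-definable sets form a model of $\mathsf{RCA}_0^*$. The same holds for the sets that are $\Delta_n$ in one fixed set parameter.
- **(W2)** A model of $\mathsf{RCA}_0^*+\neg\mathrm I\Sigma^0_1$ has a proper cut $I$ and an increasing cofinal sequence $(a_i)_{i\in I}$ whose graph is a set of the model.
- **(W3)** (Chong–Mourad [CM].) In a model of $\mathsf{RCA}_0^*$, any two disjoint bounded $\Sigma^0_1$-definable sets are separated by a coded finite set.

**Proposition 8.1.** $\mathsf{RCA}_0+\mathsf{RT}^2_2+\Sigma^1_1\text{-}\mathsf{Coll}$ proves $\mathrm I\Sigma^0_2$.

*Proof.* Suppose that $(M,\mathcal S)$ satisfies this theory and that $\mathrm I\Sigma_2(A)$ fails for some $A\in\mathcal S$. By Hirst [Hi], the model satisfies $\mathrm B\Sigma^0_2$.

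Let $\mathcal D$ consist of its $\Delta^0_2$-definable sets, and $\mathcal D_A$ of the $\Delta_2(A)$-definable sets. By (W1), both are models of $\mathsf{RCA}_0^*$. The model $\mathcal D_A$ contains the Turing jump of $A$, so it fails $\mathrm I\Sigma^0_1$. Fix $(a_i)_{i\in I}$ in $\mathcal D_A$ as in (W2).

*Step 1. Every nondecreasing function $h\in\mathcal D$ is bounded by a function $f\in\mathcal D_A$.*

The set $\{\langle i,j\rangle\in I\times I:h(a_i)\le a_j\}$ and its complement in $I\times I$ are bounded and $\Sigma^0_1$-definable over $\mathcal D$. By (W3), there is a coded finite set $s$ such that
$$\langle i,j\rangle\in s\iff h(a_i)\le a_j\qquad(i,j\in I).$$
Given $x$, let $i$ be least with $x\le a_i$, and let $j$ be least with $\langle i,j\rangle\in s$. Some such $j$ lies in $I$, so the least one does. Put $f(x)=a_j$. Then $f\in\mathcal D_A$, and $h(x)\le h(a_i)\le f(x)$.

*Step 2. If $f\in\mathcal D$ and $f(x)\ge x$ for all $x$, there is an unbounded $H\in\mathcal S$ with $H\cap[x,f(x)]=\emptyset$ for unboundedly many $x$.*

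Put $x_0=0$ and $x_{k+1}=f(x_k)+1$, for as long as this recursion is defined. Every $y$ lies in exactly one interval $[x_k,f(x_k)]$. This follows by bounded induction on $y$ in $\mathcal D$, because $\{x_0,\dots,x_k\}$ has a code below $2^{y+1}$. Let $b(y)$ be the parity of this $k$. Then $b\in\mathcal D$.

By the limit lemma, which holds under $\mathrm B\Sigma^0_2$, there is a two-colouring $c\in\mathcal S$ with $b(y)=\lim_t c(y,t)$. Let $H\in\mathcal S$ be unbounded and homogeneous for $c$. Then $b$ is constant on $H$. So $H$ misses one of any two consecutive intervals.

*Step 3. Collection gives a contradiction.*

Consider the statement "if $e$ is a $\Sigma_2(A)$ index of a total function $f$ with $f(x)\ge x$ for all $x$, then $H$ is as in Step 2". It is arithmetical in $e,H,A$, and for every $e$ some $H$ satisfies it. By $\Sigma^1_1\text{-}\mathsf{Coll}$, there is $K\in\mathcal S$ that has a suitable column for every $e$.

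Let $h(x)$ be the least $z\ge x$ such that
$$\forall j\le x\ \bigl((K)_j\cap[x,\infty)\ne\emptyset\ \to\ (K)_j\cap[x,z]\ne\emptyset\bigr).$$
This number exists by strong $\Sigma^0_1$ collection and the $\Pi^0_1$ least number principle, both of which follow from $\mathrm I\Sigma^0_1$. The displayed condition is $\Pi^0_1$ and monotone in $z$, so $h\in\mathcal D$. The function $h$ is nondecreasing.

By Step 1, take $f\in\mathcal D_A$ with $f\ge h$. By the choice of $K$, there are an unbounded column $(K)_j$ and a number $x\ge j$ with $(K)_j\cap[x,f(x)]=\emptyset$. But $(K)_j$ meets $[x,h(x)]$, a contradiction. ∎

**Proof of Theorem C.** It remains to prove the upper bound. Put $U_3=\mathsf{WKL}_0+\mathrm I\Sigma^0_2+\mathsf{RT}^2_2$. We use the extension theorem of Cholak, Jockusch and Slaman [CJS, §§8–10] in the following form: a countable model of $\mathsf{RCA}_0+\mathrm I\Sigma^0_2$ whose sets are those $\Delta_1$ in a single set has a countable $\omega$-extension satisfying $U_3$.

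We show that $U_3$ is listable. Let $K$ be a generic listing of a countable model $(M,\mathcal S)\models U_3$. We first check that $\mathrm I\Sigma^0_2$ is preserved, as indicated in [P, Remark 5.15]. For $\psi\in\Pi_1(K)$, the condition $(W,a)$ forces $\forall y\,\neg\psi(x,y)$ iff
$$\forall y\,\forall b\ge a\ \neg\exists V\,\bigl(V{\restriction}a=W{\restriction}a\ \wedge\ (V,b)\Vdash\psi(x,y)\bigr).$$
By (L2) and (F2), this is $\Pi^0_2$. By (L3), $(M,K)$ satisfies $\mathrm I\Pi_2(K)$. Hence $(M,\mathcal S[K])\models\mathsf{RCA}_0+\mathrm I\Sigma^0_2$, and the extension theorem applies to it. So $U_3$ is listable.

Now take any countable model of $\mathsf{RCA}_0+\mathrm I\Sigma^0_2+\neg\theta(A)$, with $\theta$ arithmetical. Restrict it to its $\Delta_1(A)$ sets, extend it to a model of $U_3$, and apply Lemma 6.1. The result satisfies $U_3+\mathsf{Rfn}+\neg\theta(A)$. So $U_3+\mathsf{Rfn}$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathrm I\Sigma^0_2$. ∎

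Problem 5.16 of [P] asks whether $\mathsf{RCA}_0^*$, or $\mathsf{WKL}_0^*$, proves that listing forcing forces $\mathrm B\Sigma_1(K)$. Neither does.

**Proposition 8.2.** Over a countable model of $\mathsf{RCA}_0^*+\neg\mathrm I\Sigma^0_1$, every generic listing $K$ fails $\mathrm B\Sigma_1(K)$.

*Proof.* Take $(a_i)_{i\in I}$ as in (W2), and put $C=\{i\in I:0\in(K)_{a_i}\}$.

Given a condition $(W,a)$ and a coded finite set $s$, choose $i\in I$ with $a_i\ge a$. We can extend the list so that column $a_i$ contains $0$ exactly when $i\notin s$. The conditions that disagree with $s$ in this way form a definable dense class. By genericity, $C\ne s\cap I$ for every $s$.

If $\mathrm B\Sigma_1(K)$ held, then $(M,\mathcal S[K])$ would satisfy $\mathsf{RCA}_0^*$, by (L3) and (W1). Both $C$ and $I\setminus C$ are bounded and $\Sigma^0_1$-definable there. So (W3) would give $s$ with $C=s\cap I$, a contradiction. ∎

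Since $\mathsf{WKL}_0^*+\neg\mathrm I\Sigma^0_1$ has countable models [SS], this settles both versions of the problem.

Two questions remain. We do not know whether $\mathsf{WKL}_0+\mathrm B\Sigma^0_2+\mathsf{Rfn}$ proves $\mathrm I\Sigma^0_2$. We also do not know whether the upper bound in Theorem C has a finitistic proof.
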